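\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Radiating Kerr-like regular black hole obeying the averaged weak energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a radiating rotating regular black hole which forms from flat space and evaporates back to flat space. Its mass and spin follow any prescribed subextremal history, traversed sufficiently slowly. The metric is smooth on $\mathbb{R}^4$, globally hyperbolic, and complete for timelike and null geodesics. The weak energy condition holds outside a compact set, and its averaged form holds along every timelike and null geodesic. In particular, the null energy condition in Penrose's theorem cannot be replaced by its average over complete geodesics. The horizon structure is also discussed.
\end{abstract}

\maketitle

\section{Introduction}

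According to Penrose \cite{penrose}, a spacetime with a noncompact Cauchy surface and a closed trapped surface is null geodesically incomplete if it obeys the null energy condition. Regular black holes are attempts to describe, with a classical metric, what takes the place of the singularity. The first static example is due to Bardeen \cite{bardeen68}. Models in which a trapped region forms and later disappears go back to Refs.~\cite{fv,rb}. The best known is that of Hayward \cite{hayward}, which begins and ends in flat space. All of these models are spherically symmetric.

Bambi and Modesto \cite{bm} added rotation by means of the Newman--Janis algorithm. Ghosh and Maharaj \cite{gm} applied the same algorithm to Hayward's radiating metric, and obtained a Kerr-like metric with variable mass $M(v)$, constant spin parameter $a$ and bounded curvature invariants. This approach has several limitations. The stationary metrics violate the weak energy condition \cite{bm,ns,tf}, and their extension through the disk has a conical singularity at the ring \cite{maeda}. The underlying radiating Kerr metric violates the null energy condition whether the mass grows or decays \cite{dt}. Recently Ovalle \cite{ovalle} allowed $a$ to vary as well, and found that this produces a curvature singularity.

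Some negative energy is unavoidable in a complete, globally hyperbolic model, and it is indeed found in dynamical regular black holes \cite{blv}. It is therefore natural to ask for the averaged weak energy condition (AWEC),
\begin{equation}\label{awec}
\int_{-\infty}^{\infty} G_{ab}V^aV^b\,d\tau\ \geq\ 0 ,
\end{equation}
along every complete timelike or null geodesic, with tangent $V$ and affine parameter $\tau$. For null geodesics this is the averaged null energy condition. Averaged conditions have been studied on evaporating black hole backgrounds by Ford and Roman \cite{fr}. The closest earlier work that we know is that of Bardeen \cite{bardeen18}, who examined radial rays and horizon generators in a spherical black-to-white hole model. He found that on the generators the positive contribution of the collapsing or expanding matter dominates. We know of no earlier model of formation and complete evaporation, even without rotation, for which (\ref{awec}) has been established on all null geodesics. It is not obvious that one exists, because Penrose's theorem remains true when the null energy is averaged over half-geodesics leaving the trapped surface \cite{tipler,roman,fg}.

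The purpose of this paper is to obtain such a model, with arbitrary subextremal mass and spin.

\medskip
\noindent\textbf{Theorem.} {\it Let $M(s)$, $a(s)$, $0\le s\le1$, be smooth functions with $|a|<M$, and let $r_+=M+\sqrt{M^2-a^2}$. There is an $\eta>0$ with the following property. Fix any $X>\eta$ and any accuracy in any $C^k$ norm. For every sufficiently small $\delta>0$ there is a smooth axisymmetric Lorentzian metric $g$ on $\mathbb{R}^4$ such that:
\begin{itemize}
\item[(i)] $g$ is globally hyperbolic, and all its timelike and null geodesics are complete. It is flat before an ingoing light cone and after an outgoing one. In between, at large radius, it is successively an ingoing Vaidya, a Schwarzschild and an outgoing Vaidya metric.
\item[(ii)] In a region $0\le t\le1/\delta$, $-\eta/2\le x\le X$, the components of $g$ agree, to the chosen accuracy, with those of the Kerr metric with parameters $M(\delta t)$, $a(\delta t)$, written with the radial coordinate $x=r-r_+$. They agree exactly for $|x|\le\eta/2$. The spheres $x=-\eta/4$ are trapped.
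\item[(iii)] The weak energy condition holds outside a compact set.
\item[(iv)] The AWEC (\ref{awec}) holds along every timelike and null geodesic.
\end{itemize}}
\medskip

The history need not be monotonic. The hole may accrete, spin up to any subextremal value and then evaporate to an arbitrarily small mass.

The metric is constructed in Section II. In Section III we prove the averaged energy condition and completeness, and discuss the horizons. Section IV contains concluding remarks. We set $G=c=1$ and use the signature $(-,+,+,+)$. By the weak energy condition (WEC) we mean $G(V,V)=G_{ab}V^aV^b\ge0$ for all causal vectors $V$, and we call it strict if the inequality is strict.

\section{Radiating rotating black hole via a redshifted core}

The idea is to confine all negative energy to a layer around the horizon, and to shape this layer so that no causal geodesic can both enter and leave it on its outer side. Every geodesic that meets negative energy must then visit a static core, in its past or in its future. There it collects a positive contribution, which grows without bound with the redshift of the core.

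We first extend $(M(s),a(s))$ smoothly to all real $s$, keeping $|a|<M$, so that it equals $(1,0)$ for $s\le-1$ and $s\ge2$. The unit of mass is arbitrary. The parameters range over a compact set, and all estimates below are uniform in $s$.

Several constants will appear. They are fixed in the order
\begin{equation}\label{order}
x_1,\ h,\ \eta;\quad A,\ \mu,\ R;\quad \delta;\quad r_d,\ r_c;\quad v_1,\ u_1,
\end{equation}
each depending only on the data of the theorem and on those before it. We write $\epsilon=R^{-3}$, where $R$ is large. The symbol $O(r^n)$ refers to components in the Cartesian coordinates built from $(r,\theta,\phi)$, and each derivative gains a factor $1/r$. The Euclidean norm of the components of $V$ is denoted by $|V|$.

\subsection{Radiating core}

Consider the static metric of Florides \cite{florides},
\begin{equation}\label{static}
g_*=-N^2dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=1-\frac{2m(r)}{r},\qquad N=\sqrt F\,e^{\psi},\qquad \psi'=\frac{m'}{r-2m},
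\end{equation}
for which $N'/N=m/[r(r-2m)]$. Its density and pressures are
\begin{equation}
8\pi\rho=\frac{2m'}{r^2},\qquad p_r=0,\qquad p_t=\frac{\rho\,m}{2(r-2m)} .
\end{equation}
If $m'\ge0$ and $0\le 2m<r$, the WEC holds. More precisely,
\begin{equation}\label{lower}
G(V,V)\ \ge\ \frac{2m'}{r^2}\,\frac{E^2}{N^2},\qquad E=-g_*(V,\partial_t).
\end{equation}

We take
\begin{equation}\label{mass}
m(r)=1+3\epsilon\int_2^r\varrho(y/R)\,y^2\,dy ,\qquad \psi(3)=0 .
\end{equation}
Here $\varrho\ge0$ is smooth, with $\varrho=1$ on $[0,1]$, $\varrho\ge1$ on $[1,3]$, $\varrho\ge\mu$ on $[2,3]$ and $\varrho=0$ on $[4,\infty)$. This describes a unit mass inside a dilute cloud of radius $4R$. We denote by $g_F$ the metric obtained with $\varrho\equiv1$ on $r\le 4R$, so that $g_F=g_*$ for $r\le R$.

For large $R$ we have $m'<1/2$. Thus $r-2m$ is positive for $r>2$ and has a simple zero at $r=2$, where $m'>0$. Hence
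\begin{equation}\label{deep}
\psi\to-\infty,\qquad N\to0\qquad\text{as } r\downarrow2 .
\end{equation}
On $2<r\le3$ we have $r<3m$, so $N$ increases and $b=r/N$ decreases, both with nonvanishing derivative.

We use (\ref{mass}) only down to a radius $r_c>2$, which is chosen in Section III. Inside $r_c$ we continue $m$ as a smooth nondecreasing function which vanishes below some radius larger than $2m(r_c)$. Then $2m<r$ for all $r>0$, and $g_*$ is a smooth horizonless metric on $\mathbb{R}^4$, flat near the centre.

This configuration can be built from flat space by radiation. Let $r^*=\int_0^r dr/(Fe^\psi)$ and $v=t+r^*$, so that
\begin{equation}\label{bondi}
ds^2=-Fe^{2\psi}dv^2+2e^{\psi}dv\,dr+r^2d\Omega^2 .
\end{equation}
Replace $m(r)$ by $m(v,r)=\lambda(v)m(r)$, where $\lambda$ is smooth and nondecreasing, equal to $0$ for $v\le v_1-1$ and to $1$ for $v\ge v_1$. At each $v$, determine $\psi$ from the last equation in (\ref{static}), keeping its value at infinity fixed.

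For any spherical metric,
\[
G_{AB}=-\frac2r\nabla_A\nabla_Br+g_{AB}\Big(\frac{2\Box r}{r}+\frac{|\nabla r|^2-1}{r^2}\Big),\qquad G^\theta{}_\theta=\frac{\Box r}{r}-K_2 ,
\]
where the derivatives and the Gauss curvature $K_2$ are those of the $(v,r)$ plane. For (\ref{bondi}), $v$-derivatives occur only in $\nabla_v\nabla_v r$, as $-e^\psi\partial_vm/r$, and in $K_2$, as $-e^{-\psi}\partial_v\partial_r\psi$. Therefore
\begin{equation}\label{flux}
G=G_{\rm static}+\frac{2e^\psi\,\partial_vm}{r^2}\,dv^2+e^{-\psi}\,(\partial_v\partial_r\psi)\,r^2d\Omega^2 ,
\end{equation}
where $G_{\rm static}$ belongs to the static metric with the instantaneous $m$ and $\psi$. Both $\lambda m$ and $\partial_r\psi=\lambda m'/(r-2\lambda m)$ are nondecreasing in $\lambda$. Hence the WEC holds throughout.

The metric is flat for $v\le v_1-1$ and is a Vaidya metric for $r\ge4R$. Near the centre it is flat, and therefore smooth, with Minkowski time $\int e^\psi dv-r$. The time reverse of this process, with $u=t-r^*$, disperses the configuration during $u_1\le u\le u_1+1$ and leaves flat space.

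\subsection{Kerr horizon}

Let $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2Mr+a^2$, $x=r-r_+$ and $\omega=dt-a\sin^2\theta\,d\phi$. Let $h(x)\ge0$ be a smooth function such that $D=\Delta+h^2$ is positive. The Kerr metric can then be written as
\begin{equation}\label{split}
g_{\rm Kerr}=\gamma+\alpha^2,
\end{equation}
where
\begin{equation}\label{ga}
\gamma=-\frac D\Sigma\,\omega^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2,\qquad
\alpha=\sqrt{\frac\Sigma D}\,dx+\frac{h}{\sqrt\Sigma}\,\omega .
\end{equation}
This is a variant of Doran's form \cite{doran}. To check it, start from the ingoing Kerr metric
\[
-\frac\Delta\Sigma\,\omega_K^2+2\omega_K\,dr+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi_K-a\,dv_K\big]^2,\qquad \omega_K=dv_K-a\sin^2\theta\,d\phi_K .
\]
Put $dv_K=dt+(r^2+a^2)\beta\,dr$ and $d\phi_K=d\phi+a\beta\,dr$, with $\beta^{-1}=\sqrt D(\sqrt D+h)$. Then $\omega_K=\omega+\Sigma\beta\,dr$, and the square bracket keeps its form. The identities $1-\Delta\beta=h/\sqrt D$ and $\beta(2-\Delta\beta)=1/D$ give (\ref{split}). The coordinates are of Boyer--Lindquist type where $h=0$, and they cross the future horizon if $h(0)>0$.

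Let $\Omega_H=a/(r_+^2+a^2)$ and $T=\partial_t+\Omega_H\partial_\phi$. We shall use metrics of the form $\gamma+\alpha^2$, where $\gamma$ contains no $dx$, with the following two properties.
\begin{itemize}
\item[(N1)] $\gamma(T,T)<0$, $\gamma$ is positive definite on the spheres of constant $t$ and $x$, and $\alpha(\partial_x)>0$.
\item[(N2)] There is a function $w>0$ with $\partial_xw\le0$ such that $\partial_x(w\gamma)$ is negative definite as a form in $dt,d\theta,d\phi$.
\end{itemize}
By (N1), $\gamma+\alpha^2$ is Lorentzian and its slices $t={\rm const}$ are spacelike. Property (N2) says that the light cones of $\gamma$ narrow inwards. It is a version of H\"ormander's pseudoconvexity \cite{hormander}, familiar from the region inside a photon sphere.

We now verify these properties for (\ref{ga}), with $w=1/(\Sigma\sqrt D)$. For a covector $p$, set
\[
P=(r^2+a^2)p_t+ap_\phi,\qquad K=p_\theta^2+\Big(a\sin\theta\,p_t+\frac{p_\phi}{\sin\theta}\Big)^2,\qquad Z^2=\frac{P^2}{D}+K .
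\]
The form $Z^2$ is positive definite, and $(w\gamma)^{-1}(p,p)=-P^2/\sqrt D+\sqrt D\,K$. Hence
\begin{equation}
\partial_x(w\gamma)^{-1}(p,p)=\frac{D'}{2\sqrt D}\,Z^2-\frac{4r\,p_tP}{\sqrt D}.
\end{equation}
Since $\Sigma p_t=P-a\sin\theta\,(a\sin\theta\,p_t+p_\phi/\sin\theta)$, we have $|p_t|\le(\sqrt D+|a|)Z/r^2$. The derivative of the inverse is therefore positive definite, and (N2) holds, provided that
\begin{equation}\label{c1}
rD'>8\sqrt D\,\big(\sqrt D+|a|\big).
\end{equation}
Property (N1) holds if
\begin{equation}\label{c2}
(r^2+a^2)^2>a^2D,\qquad D\,(1-a\Omega_H\sin^2\theta)^2>\Omega_H^2\sin^2\theta\,(r^2-r_+^2)^2 .
\end{equation}

We have $\Delta=x\,(x+2\sqrt{M^2-a^2})$ and $1-a\Omega_H>1/2$. So there is an $x_1\in(0,1)$ such that, with $h=0$, all three inequalities hold on $0\le x\le x_1$, except that the last becomes an equality at $x=0$. Choose $h$ small in $C^1$, with $h(0)>0$ and $h=0$ for $x\ge x_1/2$. Then $D>0$, (\ref{c1}) and (\ref{c2}) hold strictly on $[0,x_1]$. By compactness they hold on $[-\eta,x_1]$ for some $\eta>0$. We take $\eta$ smaller than $x_1$ and than the coordinate distance between the two Kerr horizons.

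\subsection{Exterior}

To vary $M$ and $a$ without violating the WEC in the exterior, we need a small strictly positive source there. On $r_++x_1/2\le r\le3R$ define
\begin{equation}\label{near}
k=f^{-2}\,g_{\rm KN},\qquad f=1+\epsilon r^2 ,
\end{equation}
where $g_{\rm KN}$ is the Kerr--Newman metric in Boyer--Lindquist coordinates, with parameters $M$, $a$ and $Q^2=A\epsilon$. Then $k=g_{\rm Kerr}+O(\epsilon r^2)$. Under a conformal change,
\[
G[f^{-2}g]=G[g]+2f^{-1}(\nabla\nabla f-g\,\Box f)+3f^{-2}|\nabla f|^2g .
\]
It follows that
\begin{equation}
G[k]=\epsilon\,(AB_1+2B_2)+O(\epsilon^2r^2),
\end{equation}
with the Kerr tensors
\begin{equation}
B_1(V,V)=\frac{2|V_\perp|^2-g(V,V)}{\Sigma^2},\qquad B_2=\nabla\nabla r^2-g\,\Box r^2 .
\end{equation}
Here $V_\perp$ is the part of $V$ orthogonal to the two principal null directions.

On causal vectors $B_1\ge0$, and it vanishes only on the principal null directions. Along those directions $r$ is an affine parameter, so $B_2(V,V)=2(V^r)^2>0$. At large $r$,
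\[
B_2(V,V)=6(V^t)^2-4|\vec V|^2+O(1/r)|V|^2 ,
\]
which is uniformly positive on causal vectors. By compactness of the remaining region, we can fix $A$ so that $AB_1+2B_2$ is uniformly positive on causal vectors everywhere. The error term is $O(\epsilon/R)$. So is the effect of passing from the light cones of Kerr to those of $k$. For large $R$ we thus obtain
\begin{equation}\label{margin}
G[k](V,V)\ge c\,\epsilon\,|V|^2\qquad\text{for all causal }V,
\end{equation}
where $c>0$ does not depend on $R$.

By (\ref{lower}), $g_F$ obeys a bound of the same form. When $(M,a)=(1,0)$, both $k$ and $g_F$ equal the Schwarzschild metric up to $O(\epsilon r^2)$. The Einstein tensor of a convex combination of them is therefore the same combination of their Einstein tensors, up to $O(\epsilon^2r^2)$. Let $\sigma(s)\in[0,1]$ be smooth, equal to $1$ on $[-1,2]$ and to $0$ outside $(-2,3)$, and put
\begin{equation}
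k_s=\sigma k+(1-\sigma)g_F ,
\end{equation}
with $k$ evaluated at $(M(s),a(s))$. Then $k_s$ satisfies (\ref{margin}), with a smaller $c$, for all $s$.

Next we join $k_s$ to the cloud. Let $\zeta$ be a cutoff equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and set
\begin{equation}
\hat g_s=g_*+\zeta(r/R)\,(k_s-g_F).
\end{equation}
For $r\le R$ this is $k_s$, and for $r\ge3R$ it is $g_*$. In between, all these metrics are flat up to $O(1/R)$. The Einstein tensor is then linear in the perturbation up to $O(R^{-4})=O(\epsilon/R)$, and $G[g_*]=6\epsilon\varrho\,dt^2+O(\epsilon/R)$. Consequently
\begin{align}
G[\hat g_s]&=G[k_s]+6\epsilon(\varrho-1)\,dt^2+O(\epsilon/R), && R\le r\le2R,\\
G[\hat g_s]&=6\epsilon\varrho\,dt^2+Y+O(\epsilon/R), && 2R\le r\le3R .
\end{align}
Here $Y$ is the linearized Einstein tensor of $\zeta\,(k_s-g_F)$. It satisfies $|Y|\le C\epsilon$, with $C$ independent of $\mu$ and $R$. Choosing first $\mu$ and then $R$ large, we find that $\hat g_s$ obeys the strict WEC for $r\le3R$.

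We extend $x$ to a global radial coordinate by
\[
r=2+x+(r_+-2)\,\xi(x).
\]
The cutoff $\xi$ equals $1$ for $x\le\max(X,x_1)$, vanishes for large $x$, and varies slowly enough that $\partial_xr>0$. We take $R$ well beyond its support. With a further cutoff $\zeta_0(x)$, equal to $0$ for $x\le x_1/2$ and to $1$ for $x\ge3x_1/4$, define on $x\ge-\eta$
\begin{equation}\label{gs}
g_s=g_{\rm Kerr}+\zeta_0\,(\hat g_s-g_{\rm Kerr}).
\end{equation}
On $[-\eta,x_1]$ the correction is $O(\epsilon)$. It is supported where $h=0$ and has no mixed terms in $dx$. Hence $g_s$ is still of the form $\gamma+\alpha^2$ there, with $\alpha\propto dx$ for $x\ge x_1/2$. For large $R$ it satisfies (N1) and (N2) with the same $w$.

Finally, we put $s=\delta t$ in the components of (\ref{gs}) in the coordinates $(t,x,\theta,\phi)$, and call the result $g^\delta$. Properties (N1) and (N2) contain no time derivatives and are unaffected. The Einstein tensor changes by $O(\delta)$. For small $\delta$ the strict WEC therefore persists on $x\ge x_1$, $r\le3R$, by compactness. Beyond $3R$ the metric is $g_*$. Thus $g^\delta$ obeys the WEC for all $x\ge x_1$, and its slices $t={\rm const}$ are spacelike.

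\subsection{Rotating radiating regular metric}

It remains to join the horizon layer to the core. In the inner region we use the corotating angle $\tilde\phi=\phi-\int^t\Omega_H(\delta t')\,dt'$, in terms of which $T=\partial_t$. This change does not depend on $x$, so it preserves (N1) and (N2). Let $t_0=-2/\delta-1$ and $t_1=3/\delta+1$, and define the compact set
\begin{equation}
\mathcal Q=\{t_0\le t\le t_1,\ -\eta\le x\le x_1\}.
\end{equation}

Write the static metric (\ref{static}), (\ref{mass}) with the angle $\tilde\phi$ and with $r=\hat r(x)$. Here $\hat r$ is an increasing diffeomorphism of $(-\infty,x_1]$ onto $(2,2+x_1]$, equal to $2+x$ for $x\ge3x_1/4$. This metric has the form $\gamma_*+\alpha_*^2$, with $\alpha_*=dr/\sqrt F$ and
\begin{equation}
w_*=\frac1{Nr},\qquad w_*\gamma_*=-\frac{dt^2}{b}+b\,d\Omega^2 .
\end{equation}
Since $Nr$ increases and $b$ decreases, it satisfies (N1) and (N2).

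By (\ref{deep}), $w_*$ and $b$ tend to infinity as $r\downarrow2$. On $\mathcal Q$ the form $w\gamma$ is bounded, and its $tt$ component is bounded above by a negative constant. We may therefore choose $\hat r(-\eta/2)$ so close to $2$ that
\begin{equation}\label{dom}
w_*>w,\qquad w_*\gamma_*-w\gamma\ \text{ is positive definite},\qquad\text{on }\mathcal Q\cap\{x\le-\eta/2\}.
\end{equation}
Indeed, for large $b$ the $tt$ component of the difference is bounded below by a positive constant, its angular block is large, and its mixed components are bounded. We put $r_d=\hat r(-\eta)$.

Let $\chi=\chi_1(t)\chi_2(x)$ be a product of cutoffs with values in $[0,1]$. The factor $\chi_1$ equals $1$ on $[-2/\delta,3/\delta]$ and $0$ outside $(t_0,t_1)$. The factor $\chi_2$ is nondecreasing, vanishes for $x\le-3\eta/4$, and equals $1$ for $x\ge-\eta/2$. On $\mathcal Q$ we define
\begin{equation}\label{metric}
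\begin{gathered}
g=\bar\gamma+\bar\alpha^2,\qquad \bar\alpha=\chi\alpha+(1-\chi)\alpha_*,\\
\bar w=\chi w+(1-\chi)w_*,\qquad \bar w\bar\gamma=\chi\,w\gamma+(1-\chi)\,w_*\gamma_* .
\end{gathered}
\end{equation}
Property (N1) is preserved by convex combinations. Also
\[
\partial_x(\bar w\bar\gamma)=\chi\,\partial_x(w\gamma)+(1-\chi)\,\partial_x(w_*\gamma_*)+(\partial_x\chi)\,(w\gamma-w_*\gamma_*)
\]
is negative definite by (\ref{dom}), and in the same way $\partial_x\bar w\le0$. So (N2) holds as well.

For $x\ge3x_1/4$ the metric (\ref{metric}) equals $g^\delta$. This is clear where $\chi_1=1$. Elsewhere $\Omega_H=0$ and $g^\delta=g_*$, so that $\gamma=\gamma_*$ and $\alpha=\alpha_*$. On the other faces of $\mathcal Q$, (\ref{metric}) joins smoothly to $g_*$.

We therefore continue it by $g^\delta$ for $x\ge x_1$, by $g_*$ for $t\notin[t_0,t_1]$, and by the ball $r\le r_d$ of $g_*$, with $r_c<r_d$, on the inside. We then add the two radiating stages of Section II\,A, with $v_1<t_0$ and $u_1>t_1$. They lie in $t\le v_1$ and $t\ge u_1$ respectively. This defines a smooth axisymmetric metric $g$ on $\mathbb{R}^4$.

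By construction the WEC holds outside $\mathcal Q$, and also on its face $x=x_1$, which proves (iii). The agreement with Kerr asserted in (ii) follows from (\ref{gs}), since $\chi=1$ in that region and the correction is $O(R^{-3})$ in every $C^k$ norm. Note that the metric on $\mathcal Q$ does not depend on $r_c$, $v_1$ or $u_1$, which are still free.

\section{Energy conditions and horizons of the rotating radiating black hole}

\subsection{Averaged weak energy condition}

Let $\hat r(x_c)=r_c$. On the layer $x_c\le x\le x_1$, between the two radiating stages, the metric has the form $\gamma+\alpha^2$ with (N1) and (N2). From now on we drop the bars. Let $V$ be the future-directed tangent of a timelike or null geodesic.

\emph{Geodesics cannot turn outwards.} The vector dual to $\alpha$ is $\alpha^\sharp=\partial_x/\alpha(\partial_x)$. At a point where $\alpha(V)=0$ we have
\begin{equation}\label{turn}
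\frac{d}{d\tau}\,\alpha(V)=\frac12\,(\mathcal L_{\alpha^\sharp}g)(V,V)=\frac{(\partial_x\gamma)(V,V)}{2\,\alpha(\partial_x)} .
\end{equation}
Now $\gamma(V,V)\le0$, and $V$ is not parallel to the spacelike vector $\partial_x$. By (N2),
\[
w\,(\partial_x\gamma)(V,V)=\partial_x(w\gamma)(V,V)-(\partial_xw)\,\gamma(V,V)<0 .
\]
Thus, once $\alpha(V)\le0$, it is strictly negative for as long as the geodesic stays in the layer.

\emph{Geodesics cannot linger in the static layer.} In the metric $g_*$, a geodesic with energy $E$, total angular momentum $\ell$ and $g(V,V)=-\nu$ obeys
\begin{equation}\label{pot}
\Big(\frac{dr^*}{dt}\Big)^2=1-U,\qquad \frac{d^2r^*}{dt^2}=-\frac12\frac{dU}{dr^*},\qquad U=\frac{\nu N^2+\ell^2b^{-2}}{E^2}.
\end{equation}
On $r_c\le r\le2+x_1$, both $N$ and $1/b$ have positive logarithmic derivative. Hence $y=dr^*/dt$ satisfies $dy/dt\le-c'(1-y^2)$ for some $c'>0$. So $y$ is monotonic, and $|y|<1/2$ only for a bounded time. It follows that no causal geodesic of $g_*$ stays in the layer longer than some time $L$, which depends on $r_c$ but not on the geodesic. Once $r_c$ is fixed, we take $v_1<t_0-L$ and $u_1>t_1+L$.

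\emph{Geodesics that meet $\mathcal Q$ reach the core.} Call a maximal segment of the geodesic in $x_c<x<x_1$ a passage, and consider a passage that meets $\mathcal Q$. Before $t_0$ and after $t_1$ it moves in $g_*$. It is therefore confined to $t_0-L\le t\le t_1+L$ and has two endpoints.

These endpoints cannot both lie on $x=x_1$, where $\alpha$ is a positive multiple of $dx$. Entry there requires $\alpha(V)\le0$ and exit requires $\alpha(V)\ge0$, which (\ref{turn}) forbids. So one endpoint lies on $r=r_c$. The passage then contains a segment in the static region $r_c\le r\le r_d$ which joins its two boundaries. Let $E$ be the conserved energy on this segment.

\emph{The positive contribution.} On this segment $|dr/d\tau|\le\sqrt F\,E/N$. Using (\ref{lower}), $N\sqrt F=Fe^\psi$ and $\psi'=m'/(rF)$, we find
\begin{equation}\label{gain}
\int G(V,V)\,d\tau\ \ge\ E\int_{r_c}^{r_d}\frac{2m'\,dr}{r^2Fe^{\psi}}
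=E\int_{r_c}^{r_d}\frac2r\,\psi'e^{-\psi}dr\ \ge\ \frac{2E}{r_d}\Big[e^{-\psi(r_c)}-e^{-\psi(r_d)}\Big].
\end{equation}

\emph{The negative contribution.} Define $\mathcal E=-\gamma(V,\partial_t)$ along the passage. It is positive, because $V$ projects to a nonzero future causal vector of $\gamma$, and $\partial_t$ is timelike for $\gamma$. Outside $\mathcal Q$ it is the static energy, and so it is constant on each piece of the passage there.

On the compact set $\mathcal Q$, the three quantities $\mathcal E$, $dt/d\tau$ and $|V|$ are uniformly comparable for future causal vectors. Both $d\mathcal E/d\tau$ and $G(V,V)$ are quadratic forms in $V$ with bounded coefficients. Hence, on $\mathcal Q$,
\[
\Big|\frac{d\log\mathcal E}{dt}\Big|\le C,\qquad |G(V,V)|\,d\tau\le C\,\mathcal E\,dt ,
\]
where $C$ depends only on the metric on $\mathcal Q$. Thus $\mathcal E\le e^{C(t_1-t_0)}E$ along the whole passage. The part of the passage in $\mathcal Q$ then satisfies
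\begin{equation}\label{loss}
\int_{\mathcal Q}|G(V,V)|\,d\tau\ \le\ C_1E,\qquad C_1=C\,(t_1-t_0)\,e^{C(t_1-t_0)} .
\end{equation}

The constant $C_1$ does not depend on $r_c$ or on the geodesic. By (\ref{deep}) we can now fix $r_c$ so close to $2$ that
\begin{equation}
\frac{2}{r_d}\Big[e^{-\psi(r_c)}-e^{-\psi(r_d)}\Big]>C_1 .
\end{equation}
By (\ref{gain}) and (\ref{loss}), every passage that meets $\mathcal Q$ makes a positive contribution to (\ref{awec}). Distinct passages are disjoint, and the integrand is nonnegative on the rest of the geodesic. The integrand can be negative only on a bounded interval of $\tau$, since $t$ increases at a rate bounded below while $t_0\le t\le t_1$ and $r\le 3R$, and the geodesic cannot return to this compact set after leaving it through $t=t_1$. The integral is therefore well defined and nonnegative, which proves (iv).

\subsection{Regularity and completeness}

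Outside a compact set, $g$ is either flat or a Vaidya metric with $r\ge4R$. Its scalar curvature invariants are therefore bounded. We now show that it is also globally hyperbolic and causally complete.

In the ingoing form (\ref{bondi}), a future-directed causal curve satisfies
\begin{equation}\label{causal}
dv\ge0,\qquad dr\le\tfrac12Fe^\psi dv\le C\,dv,\qquad r^2d\Omega^2\le e^\psi\,dv\,(Fe^\psi dv-2\,dr).
\end{equation}
Suppose that such a curve stays in $v\le v_1$. Then $v$ and $r-Cv$ are monotonic and bounded, so $v$ and $r$ have bounded variation. By the last inequality the angular motion has finite length too, and the curve has a future endpoint. Every future-inextendible causal curve thus leaves the region $v\le v_1$, and it cannot return. The time-reversed statement holds for $u\ge u_1$.

Between these two regions, $t$ is a time function and $g$ equals $g_*$ outside a compact set. The coordinate speed of light is therefore bounded there. It follows that every inextendible causal curve crosses each slice $t={\rm const}\in[t_0,t_1]$ exactly once. These slices are Cauchy surfaces, diffeomorphic to $\mathbb{R}^3$.

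Now follow an inextendible causal geodesic to the future of $t=t_1$. If it enters the flat region $u>u_1+1$, it stays there and is future complete. Otherwise $u$ is bounded. The outgoing version of (\ref{causal}) shows that $r+Cu$ is nondecreasing, so $r$ has a limit. This limit is infinite, since the geodesic has no endpoint.

The geodesic thus ends in the Vaidya region. After a constant rescaling of $u$, the metric there is $-F\,du^2-2\,du\,dr+r^2d\Omega^2$, and the geodesic equations give
\begin{equation}
\ddot u=\tfrac12(\partial_rF)\,\dot u^2-\frac{\ell^2}{r^3},\qquad \frac{d}{d\tau}\big(F\dot u+\dot r\big)=\tfrac12(\partial_uF)\,\dot u^2 .
\end{equation}
The derivatives of $F$ are bounded. The first equation makes $\dot u\,e^{-Cu}$ nonincreasing for a suitable $C$, so $\dot u$ is bounded. The right side of the second is then at most a constant times $\dot u$, whose integral is finite. Hence $\dot r$ is bounded above, and $r\to\infty$ requires infinite affine parameter. The same argument applies towards the past. This proves (i).

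\subsection{Horizons}

Consider first the Kerr metric (\ref{split}) with fixed parameters. A sphere of constant $t$ and $x$ has area element $\sqrt q\,\sin\theta\,d\theta\,d\phi$, where
\[
q=(r^2+a^2)^2-\Delta a^2\sin^2\theta,\qquad \partial_rq=4r(r^2+a^2)-2(r-M)a^2\sin^2\theta>0 .
\]
A null normal $n$ has no $\theta$ component, and $\partial_t$, $\partial_\phi$ are Killing vectors. The expansion along $n$ is therefore
\begin{equation}
\Theta=n^x\,\partial_r\log\sqrt q .
\end{equation}
Between the two Kerr horizons $n^x<0$ for both future null normals, while for $x>0$ the outgoing normal has $n^x>0$.

The time dependence changes $\Theta$ by $O(\delta)$. For small $\delta$, the spheres $x=-\eta/4$ are thus trapped for $-2/\delta\le t\le3/\delta$, and the spheres $x=\eta/4$ have positive outgoing expansion. This completes the proof of (ii), and of the theorem. The same argument applies to any fixed smaller value of $|x|$. The change from trapped to untrapped spheres therefore takes place in a layer around $r=r_+(\delta t)$ whose width tends to zero with $\delta$.

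As in Hayward's model, there is no event horizon. From any point, follow the normals to the slices while $t_0\le t\le t_1$, and the curves of constant $r,\theta,\phi$ otherwise. This timelike curve reaches the final flat region, from which light escapes to infinity. There is no Cauchy horizon either, since the spacetime is globally hyperbolic.

\section{Conclusion}

We have obtained a radiating rotating regular black hole which forms from flat space, follows a prescribed history of mass and spin, and disappears completely. In contrast with the metric of Ref.~\cite{gm}, the spin parameter may vary, there is no ring, and the spacetime is globally hyperbolic and causally complete. The weak energy condition fails only in a compact layer at the horizon, and no freely falling observer or light ray finds a negative total when the energy is integrated over its whole history.

For a model with property (i), the averaging cannot be dropped, because Penrose's theorem forces a pointwise violation. The example also shows that the half-geodesics in the averaged singularity theorems \cite{tipler,roman,fg} cannot be replaced by complete geodesics, even if the condition is imposed on timelike geodesics as well. A ray that escapes from a trapped sphere is defocused in its future, but it has crossed the redshifted core in its past.

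The construction has limitations. As in Ref.~\cite{gm}, the source is defined by the Einstein tensor and is not derived from a matter Lagrangian. The history must be slow, and the Kerr form is kept only to a small depth inside the horizon. During the black hole stage, mass and angular momentum are exchanged with a dilute cloud, which may be arbitrarily distant but is taken to be heavier than the hole. The core has large tangential pressure, and our bound on the curvature depends on the history. It remains open whether the averaged condition can be combined with a universal limiting curvature.

\end{document}
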